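\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\e}{{\varepsilon}}
\newcommand{\ta}{{\tilde a}}
\newcommand{\tu}{{\tilde u}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\G}{{\mathcal G}}
\renewcommand{\div}{\operatorname{div}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newenvironment{proof}{{\flushleft \emph{Proof}:}}{\hfill$\blacksquare$\medskip}
\numberwithin{equation}{section}

\title{Global regularity and infinite-time stress blowup for an Oldroyd-B fluid at high Weissenberg number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider creeping flow of an Oldroyd-B fluid in $\R^3$, without stress diffusion, driven by a smooth steady force that produces an axisymmetric opposed-jet flow. For every Weissenberg number we prove that, if the polymer solution is dilute enough, solutions with the symmetry of the force stay smooth for all time and converge to a steady state. Above the coil-stretch transition this steady state is singular. The maximum of the stress grows exponentially, and the limiting stress diverges like a power of the distance from a plane. We determine the rate and the power in terms of the limiting strain rate. Structures of this kind, known from local solutions and from simulations, therefore occur in the fully coupled equations, even for a fluid that starts free of stress.
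\end{abstract}

\section{Introduction}

In the Oldroyd-B model a polymer molecule is a linear spring with relaxation time $\lambda$. If such a spring is held in an extensional flow whose rate exceeds $1/(2\lambda)$, it lengthens without bound. This is the coil-stretch transition. In a nonuniform flow the springs also act on the fluid that stretches them, and it is not clear in advance what results. The feedback might limit the stress, it might let the stress grow forever, or it might destroy the solution in finite time.

Kupferman, Mangoubi and Titi \cite{KMT} proved that in creeping flow a smooth solution can break down only if the time integral of the maximum of the stress diverges. One of their motivations was the high Weissenberg number problem, the failure of computations once the product of $\lambda$ and the strain rate is of order one (see \cite{FK,BPP}). They noted that even the function spaces appropriate to that regime are unknown, and they singled out the supremum of the stress as the quantity to be understood.

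There is a well-developed picture of what should happen near a stagnation point. For a prescribed velocity field, Rallison and Hinch \cite{RH} and Renardy \cite{Ren06} found steady stresses with algebraic singularities across the outgoing streamline; see also \cite{BMS}. Thomases and Shelley \cite{TS} simulated the coupled equations with a steady four-roll mill force. They observed such singularities forming exponentially in time, and matched them to a local solution in a linear flow. To our knowledge this picture has not been proved for the coupled system in any geometry. It does not follow from regular perturbation theory. However small the polymer viscosity is, it multiplies a stress that tends to infinity, and the coupling then loses derivatives.

In this paper we prove that the picture is correct for opposed-jet flows in $\R^3$. Let time be measured in units of $\lambda$, let $a$ be the radial strain rate of the Newtonian flow at its stagnation point, and let $\e$ be the ratio of polymer to solvent viscosity. We show that for every $a>0$, and for $\e$ small depending on the force and the size of the data, the solution is global and tends to a steady state. If $a>1/2$, the polymer stress $\sigma$ near the stagnation point satisfies
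\[
|\sigma(x,t)|\asymp \frac{\nu_p}{\lambda}\left(|x_3|+e^{-2a_\e t}\right)^{-k}
\quad\text{for large $t$},\qquad k=1-\frac1{2a_\e},
\]
where $\nu_p$ is the polymer viscosity and $a_\e=a+O(\e)$ is the limiting strain rate. The velocity gradient stays bounded. Hence the criterion of \cite{KMT} is never met, although the supremum of the stress admits no bound uniform in time. For $a>1$ the steady stress is not even locally square integrable. We do not decide whether other smooth solutions break down in finite time.

Earlier global results for the non-diffusive model concern other regimes. They include small data and small forces \cite{GS,CM,CS}, special classes of large data without forcing \cite{FZ,JJ}, and slow steady flows \cite{Ren85}. For arbitrary data there are weak solutions of the corotational model \cite{LM}, and regular planar solutions when stress diffusion is added \cite{CK,WZZ}. A survey is given in \cite{RT}. Our proof borrows two devices. Taking the divergence of the constitutive law goes back to Renardy \cite{Ren85}, and conormal derivatives are used as in the study of boundary layers \cite{MR}. The additional idea is to measure the polymer force in $L^2$ with the reciprocal of the radial stress as a weight. With this weight the term that loses derivatives has a sign. We then show that the dynamics keeps the weight in the Muckenhoupt class $A_2$, uniformly in time.

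\section{The model}

We write the polymer stress as $\sigma=(\nu_p/\lambda)(C-I)$, where $C$ is the conformation tensor. We take $\lambda$ as the unit of time and set $\e=\nu_p/\nu_s$, where $\nu_s$ is the solvent viscosity. The equations of creeping flow with a steady body force $f$ become
\begin{equation}
\begin{gathered}
-\Delta u+\nabla p=f+\e\div C,\qquad \div u=0,\\
D_tC=(\nabla u)C+C(\nabla u)^T-(C-I),\qquad C(\cdot,0)=C_0.
\end{gathered}
\label{eq:model}
\end{equation}
Here $D_t=\partial_t+u\cdot\nabla$, $(\nabla u)_{ij}=\partial_ju_i$, and $u$ vanishes at infinity.

Write $x=(y,z)\in\R^2\times\R$ and $r=|y|$. A field is called \emph{equivariant} if it is preserved by all rotations and reflections of $y$, and by $z\mapsto-z$. An equivariant velocity is thus axisymmetric, free of swirl and mirror symmetric. Its gradient at the origin is a multiple of
\[
\Lambda=\operatorname{diag}(1,1,-2).
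\]
Let $U$ be the Newtonian flow driven by $f$, that is, the velocity for $\e=0$. Our hypothesis on the force is the following.

\begin{itemize}
\item[(H)] $f\in C_c^\infty(\R^3)$ is equivariant, $U$ vanishes only at the origin, and $\nabla U(0)=a\Lambda$ with $a>0$.
\end{itemize}

The number $a$ is the Weissenberg number. Positive multiples of $f$ also satisfy (H), so $a$ can be as large as we like. We have $|\nabla^nU|\le K_n(1+|x|)^{-1-n}$.

For an example, take a smooth radial function $G=G(R)$, $R=|x|$, which equals a positive constant near $0$, equals $R^{-3}-R^{-5}$ for large $R$, and satisfies $(R^3G)'>0$ for $R>0$. Put
\[
U_r=r\left(G+z^2G'/R\right),\qquad U_3=-z\left(2G+r^2G'/R\right).
\]
This field is divergence free. Since $G>0$ and $U_r/r-U_3/z=R^{-2}(R^3G)'$, it vanishes only at the origin. For large $R$ it is the sum of a stresslet and a potential flow, so it is driven by a compactly supported force.

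For $M\ge1$, let $\B_M$ be the convex set of equivariant, symmetric matrix fields $C_0$ such that
\[
C_0-I\in H^\infty(\R^3),\qquad \|C_0-I\|_{H^6}\le M,\qquad C_0\ge M^{-1}I .
\]
It contains the stress-free state $C_0=I$.

We use the standard local theory. For $C_0\in\B_M$ there is a unique maximal solution with $C-I\in C^\infty([0,T^*);H^\infty)$. It is equivariant, it depends smoothly on parameters in the data, and
\begin{equation}
T^*<\infty\quad\Longrightarrow\quad
\int_0^{T^*}\left(\|\nabla u\|_{L^\infty}+\|C\|_{L^\infty}\right)dt=\infty .
\label{eq:cont}
\end{equation}
The energy estimates behind these facts are in \cite[Sections 3 and 4.1]{KMT} for $f=0$. The force only adds to the velocity the fixed bounded field $U$, with $\nabla U\in H^\infty$.

We record two identities. Let $g=\div C$ be the polymer force. In the divergence of the constitutive law, the terms containing $\partial_ju_k\,\partial_kC_{ij}$ cancel, and we obtain
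\begin{equation}
D_tg=(\nabla u)g-g+C:\nabla^2u,\qquad C:\nabla^2u=\sum_{k,l}C_{kl}\partial_k\partial_lu.
\label{eq:g}
\end{equation}
Next, write $u=U+v$, so that $-\Delta v+\nabla q=\e g$, and set $h=(\nabla v,q)$. Then
\begin{equation}
h=\e\mathcal R_1(C-I),\qquad \nabla h=\e\mathcal R_2\,g,\qquad
\partial_zh=L_1\nabla_yh+\e L_2\,g .
\label{eq:stokes}
\end{equation}
Here $\mathcal R_1,\mathcal R_2$ are Fourier multipliers, homogeneous of degree zero and smooth on the sphere, and $L_1,L_2$ are constant matrices. To obtain the last formula, solve the horizontal momentum equations for $\partial_z^2v_1$ and $\partial_z^2v_2$, the equation $\partial_z\div v=0$ for $\partial_z^2v_3$, and the vertical momentum equation for $\partial_zq$.

\section{Global-in-time existence}
\label{sec:global}

Fix $\kappa\in(0,1)$ so close to $1$ that $2a(1-\kappa)<1$, and set
\[
b=1-2a(1-\kappa),\qquad \eta=\frac{1-\kappa}2,\qquad \gamma=\frac{\eta b}4 .
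\]

\begin{thm}
\label{th:global}
Assume (H) and let $M\ge1$. There are $\e_0,K>0$, depending only on $f$, $M$ and $\kappa$, such that the following holds for $0<\e\le\e_0$. For every $C_0\in\B_M$ the solution of \eqref{eq:model} is smooth for all $t\ge0$, and
\begin{equation}
\|u(t)-U\|_{C^{1,\eta}}\le K\e,\qquad K^{-1}I\le C\le K(1+|z|^{-\kappa})I .
\label{eq:main1}
\end{equation}
Moreover, there is a steady distributional solution $(u_\infty,C_\infty)$, the same for all $C_0\in\B_M$, such that
\begin{equation}
\|u(t)-u_\infty\|_{W^{1,\infty}}\le K\e e^{-\gamma t},\qquad
|C-C_\infty|\le K(1+|z|^{-\kappa})e^{-\gamma t}.
\label{eq:main2}
\end{equation}
\end{thm}

We first set up notation. Let $\zeta(z)$ be smooth, odd and nondecreasing, with $\zeta=z$ for $|z|\le1/2$ and $\zeta=1$ for $z\ge2$. Put
\[
\rho=|\zeta|^\kappa,\qquad Z_0=e^{\gamma t}\partial_t,\quad Z_1=\partial_1,\quad Z_2=\partial_2,\quad Z_3=\zeta\partial_z .
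\]
The fields $Z_i$ commute. We only use multi-indices $\alpha=(\alpha_0,\dots,\alpha_3)$ with $\alpha_0\le1$. We write $j(\alpha)=\alpha_1+\alpha_2$ and define the pointwise quantity
\[
|F|_n^2=\sum_{|\alpha|\le n}|Z^\alpha F|^2,\qquad |F|_{-1}=0 .
\]
Since $\partial_zZ_3=(Z_3+\zeta')\partial_z$, we have $|\partial_zZ^\alpha F|\lesssim|\partial_zF|_{|\alpha|}$. Also $|Z^\alpha\zeta|\lesssim|\zeta|$. Integrals without a specified domain are over $\R^3$.

The proof is a continuity argument. Until Subsection~\ref{sub:end} we assume that $\e\le\delta$ and that
\begin{equation}
E(t):=\int\rho\left(|h|^2+|Z_0h|^2+|\nabla h|_5^2\right)\le\delta^2
\label{eq:boot}
\end{equation}
on an interval $[0,T]$, $T<T^*$. All estimates are made on this interval. Constants $K$, and those implicit in $\lesssim$ and $\asymp$, depend on $f,M,\kappa$, but not on $T,\delta,\e$. The number $\delta\le1$ will be decreased finitely many times, in terms of such constants. There are four main steps.

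\paragraph{Subsection~\ref{sub:point}}
After preparing estimates for the velocity and for transport equations in Subsections~\ref{sub:vel} and \ref{sub:damp}, we bound two conormal derivatives pointwise. Let
\[
\mu=e_r\cdot Ce_r,\qquad N=Ce_3
\]
be the radial component and the third column of $C$.

\begin{prop}
\label{prop:point}
We have $C\ge K^{-1}I$, $\rho|C|_2\le K$ and $|N|_2\le K$. In particular $\rho\lesssim\mu^{-1}\lesssim1$. Furthermore,
\begin{equation}
|C|_2\lesssim\mu\rho^{-\eta/2},\qquad
|C|_2^2+|g|_2^2+|\nabla^2u|_2^2\lesssim\mu/\rho .
\label{eq:rel}
\end{equation}
\end{prop}

\paragraph{Subsection~\ref{sub:A2}}
We compare the values of $\mu$ at different heights, and deduce elliptic estimates with the weight $1/\mu$.

\begin{prop}
\label{prop:A2}
The weight $1/\mu(\cdot,t)$ belongs to $A_2(\R^3)$ with constant at most $K$. For $n\le5$,
\begin{equation}
\int\mu^{-1}|\nabla h|_n^2\lesssim\e^2\G_n,\qquad\text{where}\quad \G_n=\int\mu^{-1}|g|_n^2 .
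\label{eq:ell}
\end{equation}
\end{prop}

\paragraph{Subsection~\ref{sub:stress}}
We estimate five conormal derivatives of the stress.

\begin{prop}
\label{prop:stress}
We have $\displaystyle\int\mu^{-1}|C-I|_5^2+\int\rho^{-1}|C_{33}-1|_5^2\le K$.
\end{prop}

\paragraph{Subsection~\ref{sub:force}}
We estimate five conormal derivatives of the polymer force. Only here is the sign of the coupling used.

\begin{prop}
\label{prop:force}
We have $\G_5\le K$.
\end{prop}

\subsection{Bounds on the velocity}
\label{sub:vel}

Since $u_3$ is odd in $z$, the field $\tu=(u_1,u_2,u_3/\zeta)$ is smooth, and
\[
u\cdot\nabla=\sum_{l=1}^3\tu_lZ_l .
\]
Let $w=(\nabla u,\tu)$, and let $W$ be the same array formed from $U$. We introduce the weights
\[
\omega_\alpha=1+r^{-2\kappa}\quad\text{if }j(\alpha)=0,\qquad
\omega_\alpha=1+\zeta^2r^{-2\kappa}\quad\text{if }j(\alpha)\ge1 .
\]
Note that $\omega_\alpha\le\omega_\beta$ when $\beta\le\alpha$.

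\begin{lem}
\label{lem:vel}
We have $|h|_3+|w-W|_3\lesssim\delta$ pointwise, $\|v\|_{C^{1,\eta}}\lesssim\delta$, and
\begin{equation}
\int\rho^{-1}|\nabla u|_5^2\le K,\qquad
\int\omega_\beta\,\rho^{-1}|Z^\beta w|^2\le K\quad(2\le|\beta|\le5).
\label{eq:velL2}
\end{equation}
\end{lem}

\begin{proof}
Every $Z^\alpha$ other than the identity and $Z_0$ contains a spatial derivative. Hence \eqref{eq:boot} gives $\int\rho(|h|_5^2+|\nabla h|_5^2)\lesssim\delta^2$. By \eqref{eq:hardyz} we get $\int\rho^{-1}|h|_5^2\lesssim\delta^2$, which proves the first bound in \eqref{eq:velL2}.

For $|\alpha|\le3$, apply \eqref{eq:hardyz} to $Z^\alpha h$ as a function of $z$ with values in $H^2(\R^2)\subset L^\infty(\R^2)$. It follows that $Z^\alpha h$ is bounded, and $\eta$-H\"older in $z$, with norm $O(\delta)$. Also $\|v\|_{L^\infty}\lesssim\|\nabla v\|_{L^2}+\|\nabla v\|_{L^\infty}\lesssim\delta$, and likewise for $Z_0v$.

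For $|z|\ge2$ we have $v_3/\zeta=\pm v_3$. For $|z|\le2$ we use
\[
\frac{v_3}\zeta=\frac z\zeta\int_0^1(\partial_zv_3)(y,sz)\,ds .
\]
The average commutes with $Z_0,Z_1,Z_2$ and $z\partial_z$, and $z/\zeta$ is smooth and positive. By \eqref{eq:average}, the preceding bounds therefore give
\[
|w-W|_3\lesssim\delta,\qquad \int\rho|\nabla w|_5^2\le K .
\]

Let $2\le|\beta|\le5$. Then $|Z^\beta w|+|\nabla Z^\beta w|\lesssim|\nabla w|_5$, so $\int\rho^{-1}|Z^\beta w|^2\le K$ by \eqref{eq:hardyz}. The rest of the second integral in \eqref{eq:velL2} equals $\int\zeta^2\rho^{-1}r^{-2\kappa}|F|^2$, where $F=Z^\beta w$ if $j(\beta)\ge1$, and $F=\partial_zZ^{\beta-e_3}w$ if $j(\beta)=0$. (In the latter case $\beta_3\ge1$.) In both cases $|F|+|\nabla_yF|\lesssim|\nabla w|_5$. Since $\zeta^2\rho^{-1}\le\rho$, inequality \eqref{eq:hardyy} completes the proof.
\end{proof}

\subsection{Damping along trajectories}
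\label{sub:damp}

We write $o$ for any function bounded in absolute value by $\mathfrak e(x)+K\delta$, where $\mathfrak e$ is continuous, vanishes at the origin and at infinity, and is independent of $t,T,\delta,\e$. Such a function need not be small. The next lemma shows that it is nevertheless harmless in a growth rate.

\begin{lem}
\label{lem:damp}
Let $c>0$, and let a bound $\mathfrak e+K\delta$ for a term $o$ be given. There is a smooth function $\phi(x)>0$, equal to $1$ outside a compact set, such that
\begin{equation}
D_t\log\phi+o\le c/2
\label{eq:phi}
\end{equation}
for all sufficiently small $\delta$. Consequently, if $Q\ge0$ and $D_tQ\le(-c+o)Q+S$ along almost every trajectory, then
\[
\sup_t\|Q(t)\|_{L^p}\lesssim\|Q(0)\|_{L^p}+\sup_t\|S(t)\|_{L^p},\qquad p=1,\infty .
\]
\end{lem}

\begin{proof}
Let $X_s$ be the flow of $U$. Its only recurrent point is the origin. Indeed, on the axis the motion is monotone. Off the axis it takes place in an open meridional half-plane. There, by the Poincar\'e-Bendixson theory, a recurrent point is stationary or periodic, and a periodic orbit encloses a zero of $U$. Both are excluded by (H).

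Choose $0\le\mathfrak e_0\in C_c^\infty(\R^3\setminus\{0\})$ with $\mathfrak e\le\mathfrak e_0+c/8$. The averages $\tau^{-1}\int_0^\tau\mathfrak e_0(X_sx)\,ds$ tend to zero uniformly in $x$ as $\tau\to\infty$. Otherwise a vague limit of empirical measures would be a finite invariant measure charging the support of $\mathfrak e_0$, which contradicts the Poincar\'e recurrence theorem. Fix $\tau$ for which the averages are at most $c/8$, and set
\[
\log\phi(x)=\int_0^\tau(1-s/\tau)\,\mathfrak e_0(X_sx)\,ds .
\]
This function has compact support, and $U\cdot\nabla\log\phi\le-\mathfrak e_0+c/8$. As $|v|\lesssim\delta$, we obtain \eqref{eq:phi}. Finally $D_t(\phi Q)\le-\frac c2\phi Q+\phi S$. We integrate along trajectories and use that the flow preserves volume.
\end{proof}

Fix $\ta\in C_c^\infty(\R^3)$ with $0\le\ta\le a$ and $\ta(0)=a$. Then
\begin{equation}
2\ta(1-\kappa)-1\le-b .
\label{eq:b}
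\end{equation}
Lemma~\ref{lem:vel} and equivariance give
\begin{equation}
\nabla u=\ta\Lambda+o,\qquad D_t\log r=\ta+o,\qquad D_t\log|\zeta|=-2\ta+o .
\label{eq:rates}
\end{equation}
They also give $Z_i\tu_l=\ta+o$ if $i=l\in\{1,2\}$, and $Z_i\tu_l=o$ in all other cases.

Each of our equations has the form
\[
D_tF=\M(\nabla u)F-F+H,
\]
where $\M(A)$ is an operator depending linearly on the matrix $A$. Since $[\partial_t,Z_0]=\gamma Z_0$, the Leibniz rule gives, for $|\alpha|=n\le5$,
\begin{equation}
D_tZ^\alpha F=\big[\ta\,\M(\Lambda)-\ta j(\alpha)-1+\gamma\alpha_0\big]Z^\alpha F+P_\alpha+R_\alpha+Z^\alpha H .
\label{eq:comm}
\end{equation}
The term $P_\alpha$ is a combination of the $Z^{\alpha'}F$ with $|\alpha'|=n$, with coefficients $o$. It consists of the $o$-parts of $\M(\nabla u)Z^\alpha F$ and of $-\sum\alpha_i(Z_i\tu_l)Z_lZ^{\alpha-e_i}F$. The term $R_\alpha$ is a combination of
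\[
\M(Z^\beta\nabla u)Z^{\alpha-\beta}F\quad(|\beta|\ge1),\qquad
(Z^\beta\tu_l)Z_lZ^{\alpha-\beta}F\quad(|\beta|\ge2).
\]
Because $|w|_3\le K$,
\begin{equation}
|R_\alpha|\lesssim|F|_{n-1}+|F|_2\sum_{\beta\le\alpha,\ |\beta|\ge4}|Z^\beta w| .
\label{eq:R}
\end{equation}

We shall estimate weighted sums $Q$ of the $|Z^\alpha F|^2$ with $|\alpha|=n$, by induction on $n$. By the \emph{rate} of $Q$ we mean an upper bound, up to terms $o$, for the logarithmic material derivative of the weight plus twice the bracket in \eqref{eq:comm}. If the rate is a negative constant, Young's inequality puts us in the setting of Lemma~\ref{lem:damp}. The source $S$ is then a multiple of the weighted sum of the $|R_\alpha+Z^\alpha H|^2$. The initial values of all the sums below are bounded in terms of $f,M,\kappa$. This follows from the bounds for $C_0-I$ in $H^6$ and $\partial_tC(0)$ in $H^5$, together with \eqref{eq:hardyz} and \eqref{eq:hardyy}.

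\subsection{Pointwise estimates}
\label{sub:point}

We prove Proposition~\ref{prop:point}. Along a trajectory the least eigenvalue $m$ of $C$ satisfies $\dot m\ge1-Km$, because $\nabla u$ is bounded. Thus $C\ge K^{-1}I$. In the four steps below $n\le2$, so that $|R_\alpha|\lesssim|F|_{n-1}$, and we use Lemma~\ref{lem:damp} with $p=\infty$.

(i) For $F=C$ we have $\M(A)C=AC+CA^T$, so $\M(\Lambda)\le2$, and $H=I$. With the weight $\rho^2$ the rate is
\[
-4\kappa\ta+2(2\ta-1+\gamma)\le-2b+2\gamma<0 .
\]
Hence $\rho|C|_2\le K$.

(ii) For $F=N$ we have $\M(A)=A+A_{33}I$, so $\M(\Lambda)\le-1$, and $H=e_3+\sum_{k\le2}(\partial_ku_3)Ce_k$. Since $\nabla_yu_3=\zeta\nabla_y\tu_3$,
\begin{equation}
|\nabla_yu_3|_2\lesssim|\zeta| .
\label{eq:u3}
\end{equation}
By (i), $|H|_2\le K$. With the weight $1$ the rate is $-2+2\gamma$. Hence $|N|_2\le K$.

(iii) There is no swirl, so $D_te_r=0$, and
\begin{equation}
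D_t\log\mu=2\partial_ru_r-1+\frac1\mu+\frac{2N_r}{\mu}\,\partial_zu_r .
\label{eq:mu}
\end{equation}
By (ii) and \eqref{eq:rates}, this implies
\begin{equation}
D_t\log(1/\mu)\le1-2\ta+o .
\label{eq:murate}
\end{equation}
Take $F=C$ again, now with the bounded weight $\mu^{\eta-2}\rho^\eta$. The rate is
\[
(2-\eta)(1-2\ta)-2\eta\kappa\ta+2(2\ta-1+\gamma)\le-\eta b+2\gamma<0 .
\]
Hence $|C|_2^2\lesssim\mu^2(\mu\rho)^{-\eta}$. Since $\mu\gtrsim1$ and $\mu\rho\lesssim1$, both bounds on $C$ in \eqref{eq:rel} follow.

(iv) For $F=g$ we have $\M(A)=A$, so $\M(\Lambda)\le1$, and $H=C:\nabla^2u$. The last identity in \eqref{eq:stokes} and the bound on $|h|_3$ give
\[
|\nabla^2u|_n\lesssim1+\e|g|_n,\qquad n\le2 .
\]
In $H$, the derivative $\partial_z^2u$ is multiplied by $N_3$. All the other second derivatives are components of $\nabla_y\nabla u$. Thus $|H|_n\lesssim|C|_2+1+\e|g|_n$. Since $\e\le\delta$, the part of order $n$ of the last term only contributes an $o$ to the growth rate. With the weight $\rho/\mu$ the rate is $-1+2\gamma$, and the source is bounded by (iii). This gives the remaining bounds in \eqref{eq:rel}.

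\subsection{The radial stress as a Muckenhoupt weight}
\label{sub:A2}

We prove Proposition~\ref{prop:A2}. On the plane $z=0$ the field $U$ is radial, so (H) gives $U_r(r,0)>0$ for all $r>0$. We can therefore choose $L$ large, then $r_0$ and $z_0\le1/2$ small, and then $\delta$ small, so that the slab $|z|\le z_0$ splits into three zones:
\begin{equation}
\begin{aligned}
&\text{I.}&& r\le r_0: && u_r/r\ge a/2\quad\text{and}\quad u_3/z\le-a;\\
&\text{II.}&& r_0\le r\le L: && u_r\ge K^{-1};\\
&\text{III.}&& r\ge L: && |\nabla u|\le1/8,\quad\text{hence}\quad|u_3/z|\le1/8 .
\end{aligned}
\label{eq:zones}
\end{equation}
These properties persist if $z_0$ is decreased. While a trajectory stays in the slab, it can pass through the zones only in the order I, II, III, and it spends a time at most $K$ in zone II.

\begin{lem}
\label{lem:vertical}
If $z_0$ is small enough, then for $0<|z|\le z_0$ and $0<s\le1$,
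\[
\big|\log\mu(y,sz,t)-\log\mu(y,z,t)\big|\le\kappa\log(1/s)+K .
\]
\end{lem}

\begin{proof}
Write the trajectory through the lower point as $(y(t),sz(t))$. Follow it backward to the first time $t_0$ at which $|z|=z_0$, or to $t_0=0$ if there is no such time. Set
\[
\mu_1(t)=\mu(y(t),sz(t),t),\qquad\mu_2(t)=\mu(y(t),z(t),t),\qquad\ell=\log(\mu_1/\mu_2).
\]
Proposition~\ref{prop:point}, or the bounds on $C_0$ if $t_0=0$, gives $|\ell(t_0)|\le\kappa\log(1/s)+K$.

The upper curve is not a trajectory. The derivative of $\log\mu_2$ differs from $D_t\log\mu$ by
\[
\sum_{l=1}^3\big(\tu_l(y,sz)-\tu_l(y,z)\big)(Z_l\log\mu)(y,z)=O(|z|^\eta|z|^{-\eta/2}),
\]
by Lemma~\ref{lem:vel} and \eqref{eq:rel}. Moreover $\nabla u$ is $\eta$-H\"older and $\partial_zu_r$ is odd in $z$. Hence \eqref{eq:mu} gives
\begin{equation}
\frac d{dt}\log\mu_i=2\partial_ru_r(y,0,t)-1+\frac1{\mu_i}+O(|z|^{\eta/2}),\qquad i=1,2.
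\label{eq:mui}
\end{equation}
Subtracting, we find
\begin{equation}
\frac d{dt}|\ell|\le K_1|z|^{\eta/2}-\frac{|e^{-\ell}-1|}{\mu_2},
\label{eq:ellode}
\end{equation}
with $K_1$ independent of $z_0$. In zone I the height decreases exponentially, and the time spent in zone II is bounded. So $|\ell|$ increases by at most $K$ in these zones.

Suppose that the stay in zone III begins at a time $t_1\ge t_0$, with $|z(t_1)|=z_1$. Put $t_2=t_1+2\log(1/z_1)$. Between $t_1$ and $t_2$ we have $|z|\le z_1^{3/4}$, so $|\ell|$ increases by at most $2K_1z_1^{3\eta/8}\log(1/z_1)\le K$. For small $z_0$, \eqref{eq:mui} gives $\dot\mu_2\le1-\mu_2/2$ in zone III. Since $\mu_2(t_1)\lesssim z_1^{-\kappa}$, we have $\mu_2\le K_2$ after time $t_2$, with $K_2$ independent of $z_0$. Choose $z_0$ with $K_1z_0^{\eta/2}<1/(2K_2)$. After time $t_2$, the right side of \eqref{eq:ellode} is then negative whenever $|\ell|\ge1$. This proves the lemma.
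\end{proof}

Let $\mathcal Q$ be a cube with sides parallel to the axes, and let $d=\max_{\mathcal Q}|z|$. Its side is at most $2d$. We claim that for some $\mu_*>0$,
\begin{equation}
\mu/\mu_*+\mu_*/\mu\lesssim(d/|z|)^\kappa\quad\text{on }\mathcal Q .
\label{eq:cube}
\end{equation}
If $d>z_0$, take $\mu_*=1$ and use $1\lesssim\mu\lesssim\rho^{-1}$. If $d\le z_0$, take $\mu_*=\mu(y_*,d)$, where $y_*$ is the horizontal center of the cube. By \eqref{eq:rel}, $|\nabla_y\log\mu(y,d)|\lesssim d^{-\eta/2}$, so $\mu(y,d)\asymp\mu_*$ across the cube. Lemma~\ref{lem:vertical} and the evenness of $\mu$ in $z$ now give \eqref{eq:cube}. The mean of $(d/|z|)^\kappa$ over $\mathcal Q$ is bounded because $\kappa<1$. Thus $1/\mu\in A_2$ uniformly.

If $\alpha_3=0$, then $Z^\alpha\nabla h=\e\mathcal R_2Z^\alpha g$, and the corresponding part of \eqref{eq:ell} follows from \eqref{eq:CF}. The other multi-indices are treated by induction on $\alpha_3$, using the identity
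\[
Z_3\nabla h=\zeta L_1\nabla_y\nabla h+\e L_2(\zeta Z_1g,\ \zeta Z_2g,\ Z_3g),
\]
which follows from \eqref{eq:stokes}.

\subsection{Energy estimates for the stress}
\label{sub:stress}

We prove Proposition~\ref{prop:stress}, using Lemma~\ref{lem:damp} with $p=1$. First take $F=C-I$, for which $\M(\Lambda)\le2$ and $H=\nabla u+(\nabla u)^T$. For $n\le5$ let
\[
Q_n=\mu^{-1}\sum_{|\alpha|=n}\omega_\alpha|Z^\alpha F|^2 .
\]
A horizontal derivative is damped by the outflow. The weight $\omega_\alpha$ supplies this damping when there is no such derivative. Indeed, by \eqref{eq:rates}, $D_t\log\omega_\alpha=-2\kappa\ta+o$ if $j(\alpha)=0$, and $D_t\log\omega_\alpha\le o$ otherwise. In both cases
\[
D_t\log\omega_\alpha-2\ta j(\alpha)\le-2\kappa\ta+o .
\]
By \eqref{eq:murate} and \eqref{eq:b}, the rate of $Q_n$ is
\[
(1-2\ta)+2(2\ta-1+\gamma)-2\kappa\ta\le-b+2\gamma<0 .
\]

Since the weight depends on $\alpha$, we must check the terms of $P_\alpha$, and the terms of $R_\alpha$ with $|\beta|\le3$, that contain a derivative $Z^{\alpha'}F$ with $\omega_{\alpha'}<\omega_\alpha$. They have the form
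\[
(Z^\beta u_l)\,Z_lZ^{\alpha-\beta}F,\qquad l\in\{1,2\},\quad j(\alpha)=0,\quad1\le|\beta|\le3 .
\]
If $\beta_3\ge1$, the coefficient is $O(|\zeta|)$, and it equals $\zeta\,o$ when $|\beta|=1$. This suffices because $\zeta^2\omega_\alpha\le\omega_{\alpha'}$. Otherwise the coefficient is $Z_0v_l$, which vanishes on the axis and is therefore $O(\delta\min(r,1))$. This suffices because $\min(r,1)^2\omega_\alpha\le2$.

For the terms of $R_\alpha$ with $|\beta|\ge4$ we use $\mu^{-1}|F|_2^2\lesssim\rho^{-1}$, from \eqref{eq:rel}, and $\omega_\alpha\le\omega_\beta$. The source is thus bounded by a multiple of
\[
\sum_{n'<n}Q_{n'}+\sum_{2\le|\beta|\le5}\omega_\beta\rho^{-1}|Z^\beta w|^2+(1+r^{-2\kappa})|\nabla u|_1^2 .
\]
Its integral is bounded, by induction, \eqref{eq:velL2} and \eqref{eq:hardyy}. This proves the first bound.

Next take $F=C_{33}-1$ with the weight $\rho^{-1}$. Here $\M(\Lambda)=-4$ and
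\[
H=2\partial_zu_3+2\sum_{k\le2}C_{3k}\partial_ku_3 .
\]
The rate is $2\kappa\ta+2(-4\ta-1+\gamma)\le-2+2\gamma$. By \eqref{eq:R}, \eqref{eq:u3} and $|N|_2\le K$,
\[
|R_\alpha|+|Z^\alpha H|\lesssim|F|_{n-1}+\sum_{4\le|\beta|\le5}|Z^\beta w|+|\nabla u|_5+|\zeta|\,|C-I|_5 .
\]
Since $\zeta^2\rho^{-1}\le\rho\lesssim\mu^{-1}$, the right side is bounded in $L^2(\rho^{-1}dx)$, by induction, \eqref{eq:velL2} and the first bound. This completes the proof.

\subsection{Energy estimates for the polymer force}
\label{sub:force}

We prove Proposition~\ref{prop:force}. Take $F=g$, $H=C:\nabla^2u$, and
\[
Q=\mu^{-1}\sum_{|\alpha|=n}|Z^\alpha g|^2,\qquad n\le5 .
\]
The rate is $(1-2\ta)+2(\ta-1+\gamma)=-1+2\gamma\le-3/4$. By \eqref{eq:R}, \eqref{eq:rel} and \eqref{eq:velL2},
\begin{equation}
\int\mu^{-1}|R_\alpha|^2\lesssim1+\G_{n-1}.
\label{eq:Rg}
\end{equation}
Call $\alpha$ \emph{critical} if $|\alpha|=5$ and $\alpha_3=0$.

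\begin{lem}
\label{lem:source}
Let $|\alpha|=n$. Set $H_\alpha=Z^\alpha H-\mu\Delta_yZ^\alpha v$ if $\alpha$ is critical, and $H_\alpha=Z^\alpha H$ otherwise. Then
\[
\int\mu^{-1}|H_\alpha|^2\lesssim1+\e^2\G_n .
\]
\end{lem}

\begin{proof}
By \eqref{eq:ell},
\begin{equation}
\int\mu^{-1}|\nabla^2u|_n^2\lesssim1+\e^2\G_n .
\label{eq:D2u}
\end{equation}
We examine the terms $(Z^{\alpha-\beta}C_{kl})\,Z^\beta\partial_k\partial_lu$ of $Z^\alpha H$, with $k\le l$.

Suppose that $|\alpha-\beta|\ge3$, so that $|\beta|\le2$. If $k\le2$, the second factor is bounded, and we use the first bound of Proposition~\ref{prop:stress}. If $k=l=3$, we use $\mu^{-1}|\nabla^2u|_2^2\lesssim\rho^{-1}$ and the second bound of that proposition.

Suppose that $|\alpha-\beta|\le2$. If $l=3$, the first factor is at most $|N|_2\le K$, and we use \eqref{eq:D2u}. If $l\le2$ and $|\beta|\le4$, we use $\mu^{-1}|C|_2^2\lesssim\rho^{-1}$ and \eqref{eq:velL2}. When $|\beta|=5$, the same bound on $C$ and the decay of $U$ take care of the contribution of $U$.

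There remains $\sum_{k,l\le2}C_{kl}\partial_k\partial_lZ^\alpha v$ with $|\alpha|=5$. If $\alpha_3\ge1$, then $|\nabla_y^2Z^\alpha v|\lesssim|\zeta|\,|\nabla^2v|_5$. As $|\zeta||C|\le K$, we can use \eqref{eq:ell}.

Let $\alpha$ be critical. By equivariance, the horizontal block of $C$ equals $\mu I_2+\nu\,y^\perp\otimes y^\perp$, where $y^\perp=(-y_2,y_1)$ and $\nu=\nu(r,z,t)$. With $\Omega=y^\perp\cdot\nabla_y$, we get
\[
\sum_{k,l\le2}C_{kl}\partial_k\partial_l=\mu\Delta_y+\nu\,(\Omega^2+y\cdot\nabla_y).
\]
Clearly $r^2|\nu|\lesssim|C|$. Also $C_{12}=-\nu y_1y_2$ and $C_{22}-C_{11}=\nu(y_1^2-y_2^2)$, so at $y=(r,0)$,
\[
\partial_1\partial_2C_{12}+\partial_2^2(C_{22}-C_{11})=-3\nu .
\]
Hence $(1+r)|\nu|\lesssim|C|_2$ everywhere. The tensor field $V=Z_0^{\alpha_0}\nabla_y^{j(\alpha)}v$ is equivariant under rotations, so $\Omega V$ is a constant matrix applied to $V$. Thus $|\Omega^2V|\lesssim|V|$, and
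\[
|\nu\,(\Omega^2+y\cdot\nabla_y)Z^\alpha v|\lesssim|C|_2\,|\nabla v|_5 .
\]
This is bounded in $L^2(\mu^{-1}dx)$, by \eqref{eq:rel} and \eqref{eq:velL2}.
\end{proof}

Take $\phi$ from Lemma~\ref{lem:damp} with $c=1/2$. We integrate $D_t(\phi Q)$ over $\R^3$, and use \eqref{eq:comm}, \eqref{eq:Rg}, Lemma~\ref{lem:source} and Young's inequality. The result is
\begin{equation}
\begin{split}
\frac d{dt}\int\phi Q\le{}&-\frac14\int\phi Q+K(1+\G_{n-1}+\e^2\G_n)\\
&+2\sum_{\substack{|\alpha|=n\\ \alpha\text{ critical}}}\int\phi\,Z^\alpha g\cdot\Delta_yZ^\alpha v .
\end{split}
\label{eq:energy}
\end{equation}
In the last integral, the weight $1/\mu$ has cancelled the unbounded coefficient $\mu$.

For critical $\alpha$ put $\Gamma=Z^\alpha g$. Then $\Delta_yZ^\alpha v=-\e\mathcal T\Gamma$, where $\mathcal T$ is the multiplier with the nonnegative symbol
\[
\frac{\xi_1^2+\xi_2^2}{|\xi|^2}\left(I-\frac{\xi\otimes\xi}{|\xi|^2}\right).
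\]
With $\psi=\sqrt\phi$, inequalities \eqref{eq:commutator} and \eqref{eq:dual} give
\[
\begin{split}
\int\phi\,\Gamma\cdot\mathcal T\Gamma
&=\int\psi\Gamma\cdot\mathcal T(\psi\Gamma)+\int\psi\Gamma\cdot[\psi,\mathcal T]\Gamma\\
&\ge-K\|\psi\Gamma\|_{H^{-1/2}}\|\Gamma\|_{H^{-1/2}}\ \ge\ -K\int\rho|\Gamma|^2 .
\end{split}
\]
As $\rho\lesssim\mu^{-1}$, the last sum in \eqref{eq:energy} is at most $K\e\G_n$. Now $\G_n\lesssim\G_{n-1}+\int\phi Q$ and $\e\le\delta$. For small $\delta$ we conclude that
\[
\frac d{dt}\int\phi Q\le-\frac18\int\phi Q+K(1+\G_{n-1}).
\]
Induction on $n$ yields $\G_5\le K$.

\subsection{Conclusion of the proof}
\label{sub:end}

Fix $\delta$ so that all the preceding arguments apply. By \eqref{eq:stokes}, \eqref{eq:CF} and Propositions~\ref{prop:point}--\ref{prop:force}, assumption \eqref{eq:boot} implies
\[
E(t)\lesssim\e^2\left(\int\mu^{-1}|C-I|_1^2+\G_5\right)\le K\e^2\quad\text{on }[0,T].
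\]
The function $E$ is continuous and $E(0)\lesssim\e^2$. If $\e_0$ is small compared with $\delta$, it follows that $E\le K\e^2\le\delta^2/2$ on all of $[0,T^*)$. Lemma~\ref{lem:vel} then holds with $\e$ in place of $\delta$. Together with Proposition~\ref{prop:point}, this gives \eqref{eq:main1}. Since $\nabla u$ is bounded, $\|C\|_{L^\infty}$ grows at most exponentially, and $T^*=\infty$ by \eqref{eq:cont}.

The bounds that involve $Z_0$ state that
\[
|\partial_tu|+|\partial_t\nabla u|+|\partial_tq|\lesssim\e e^{-\gamma t},\qquad
\rho|\partial_tC|\lesssim e^{-\gamma t}.
\]
Integrating in time, we obtain limits satisfying \eqref{eq:main2}. As $\rho^{-1}$ is locally integrable, $C\to C_\infty$ and $\partial_tC\to0$ in $L^1_{\rm loc}$. Writing the advection term in divergence form, we can pass to the limit in \eqref{eq:model}.

Finally, let $C_0^s$, $0\le s\le1$, be the segment joining two elements of $\B_M$. The corresponding solutions are global and smooth in $s$. The only properties of $Z_0$ that we have used are these: it is a derivation which preserves equivariance, commutes with spatial derivatives and multipliers, and annihilates fixed functions of $x$; it satisfies $[\partial_t,Z_0]=\gamma Z_0$; and $Z_0C(0)$ is bounded in $H^5$. The operator $e^{\gamma t}\partial_s$ has the same properties. Running the proof with this operator, and decreasing $\e_0$ if necessary, we find
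\[
|\partial_su|+\rho|\partial_sC|\lesssim e^{-\gamma t}.
\]
So the limit does not depend on $s$, and Theorem~\ref{th:global} is proved.

\section{Blowup of the stress in infinite time}

By equivariance, $\nabla u_\infty(0)=a_\e\Lambda$ for some number $a_\e$, and $|a_\e-a|\le K\e$. This is the effective Weissenberg number of the coupled flow. Above the coil-stretch transition it determines the size of the stress.

\begin{thm}
\label{th:sing}
Assume (H) with $a>1/2$, and let $M,L\ge1$. There are $\e_0,K>0$ such that the following holds for $0<\e\le\e_0$ and $C_0\in\B_M$. Set
\[
k=1-\frac1{2a_\e}\in(0,1),\qquad d(z,t)=|z|+e^{-2a_\e t}.
\]
Then, for all $t\ge0$,
\begin{equation}
\begin{aligned}
|C|&\le K(1+d^{-k})&&\text{on }\R^3,\\
\min(C_{rr},C_{\theta\theta})&\ge K^{-1}d^{-k}&&\text{for }r\le L,\ |z|\le1 .
\end{aligned}
\label{eq:profile}
\end{equation}
In particular,
\[
\|C(t)\|_{L^\infty}\asymp e^{(2a_\e-1)t},\qquad
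|C_\infty|\asymp|z|^{-k}\quad(r\le L,\ 0<|z|\le1),
\]
and $C_\infty\in L^p_{\rm loc}$ if and only if $p<2a_\e/(2a_\e-1)$.
\end{thm}

We may enlarge $L$, so we use it in the definition \eqref{eq:zones} of the zones. We take $\e_0$ so small that $2a_\e-1\ge a-1/2$. For $|z|\ge z_0$, the bounds \eqref{eq:profile} follow from \eqref{eq:main1}. For a point of the slab, we follow its trajectory backward until it reaches $|z|=z_0$ or $t=0$, and call this time $t_0$. In either case,
\begin{equation}
K^{-1}I\le C\le KI\quad\text{and}\quad d\asymp1\qquad\text{at time }t_0 .
\label{eq:start}
\end{equation}
We now integrate forward from $t_0$, first through zones I and II and then through zone III.

\subsection{Stretching near the stagnation point}

Along the trajectory, let
\[
\mathcal E(t)=|\nabla u-a_\e\Lambda|+|u_3/z+2a_\e| .
\]
By Theorem~\ref{th:global}, $\mathcal E\lesssim e^{-\gamma t}+r^\eta+|z|^\eta$. In zone I, $r$ increases and $|z|$ decreases at exponential rates. The time spent in zone II is bounded. Hence $\int\mathcal E\,dt\le K$ over these two zones.

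It follows that $|z(t)|\asymp|z(t_0)|e^{-2a_\e(t-t_0)}$ there. By \eqref{eq:start},
\[
d\asymp e^{-2a_\e(t-t_0)},\qquad d^{-k}\asymp e^{(2a_\e-1)(t-t_0)} .
\]
For the Frobenius norm, the constitutive law gives
\[
\frac d{dt}|C|\le(2a_\e-1+2\mathcal E)|C|+\sqrt3 ,
\]
and so $|C|\lesssim d^{-k}$. In the other direction, \eqref{eq:mu} and the bound $|N|/\mu\le K$ give
\[
\frac d{dt}\log C_{rr}\ge2a_\e-1-K\mathcal E .
\]
The same inequality holds for $C_{\theta\theta}$, since $D_tC_{\theta\theta}=(2u_r/r-1)C_{\theta\theta}+1$. Thus both components are at least $K^{-1}d^{-k}$. A trajectory that ends in $r\le L$ has stayed in zones I and II since time $t_0$, so the lower bound in \eqref{eq:profile} is proved.

\subsection{Relaxation downstream}

When the stay in zone III begins, we have $|C|\lesssim d^{-k}$, by the previous subsection or by \eqref{eq:start}. In that zone,
\[
\frac d{dt}|C|\le-\frac34|C|+\sqrt3,\qquad \frac d{dt}\log\big(d^{-k}\big)\ge-\frac18 .
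\]
Therefore $|C|\lesssim1+d^{-k}$ throughout, which completes the proof of \eqref{eq:profile}. The remaining assertions of Theorem~\ref{th:sing} follow by taking $z=0$ and by letting $t\to\infty$.

\section{Discussion}

For the flows treated here, the feedback of the polymer neither limits the stress nor causes breakdown in finite time. When $a>1/2$, every solution that starts in $\B_M$ is drawn to the same singular steady state. In particular, no steady or time-periodic solution starts in $\B_M$.

The theorems give a concrete form of the high Weissenberg number problem. The stress concentrates in a layer of thickness $e^{-2a_\e t}$. A mesh of size $\Delta$ can resolve this layer only up to a time of about $\log(1/\Delta)/(2a_\e)$, even though the velocity converges in $W^{1,\infty}$. For $a_\e\ge1$, the steady state selected by the dynamics lies outside any formulation with square integrable stress. The norms that stay bounded are weighted and conormal: they allow an integrable singularity across the plane and require regularity along it.

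Three restrictions remain. The viscosity ratio must be small, depending on the Weissenberg number. The solutions are equivariant, so we say nothing about instabilities that break the symmetry. Finally, the stagnation point is of biaxial type and is the only one. The biaxial geometry is what keeps $k<1$ for every $a$. At a planar or uniaxial stagnation point the corresponding profile stops being integrable at a finite Weissenberg number, and one expects a birefringent strand that modifies the flow at leading order \cite{HRC}. That regime, and the recirculating four-roll mill of \cite{TS}, are not covered by our argument.

\appendix
\section{Some inequalities}

\paragraph{Inequalities in the normal variable}
For a function $F(z)$ with values in a Hilbert space,
\begin{equation}
\|F\|_{C^{0,\eta}(\R)}^2+\int_\R\rho^{-1}\|F\|^2\,dz\lesssim\int_\R\rho\left(\|F\|^2+\|F'\|^2\right)dz .
\label{eq:hardyz}
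\end{equation}
Indeed, $\int_J\rho^{-1}\lesssim|J|^{2\eta}$ for intervals with $|J|\le1$. The Cauchy-Schwarz inequality then gives the H\"older bound and the bound on the supremum. The integral bound follows because $\rho=1$ for $|z|\ge2$.

Since $\int_0^1s^{-(1+\kappa)/2}ds<\infty$, Minkowski's inequality gives
\begin{equation}
\Big\|\int_0^1|F(s\,\cdot)|\,ds\Big\|_{X}\lesssim\|F\|_X,\qquad
X=L^\infty(-2,2)\ \text{ or }\ L^2((-2,2),\rho\,dz).
\label{eq:average}
\end{equation}

The embeddings $H^{1/2}(\R)\subset L^p(\R)$, $2\le p<\infty$, and H\"older's inequality give $\int\rho^{-1}|F|^2\lesssim\|F\|_{H^{1/2}(\R^3)}^2$. By duality,
\begin{equation}
\|F\|_{H^{-1/2}(\R^3)}^2\lesssim\int\rho|F|^2 .
\label{eq:dual}
\end{equation}

\paragraph{An inequality in the horizontal variables}
In the same way, $2\kappa<2$ and the embeddings $H^1(\R^2)\subset L^p(\R^2)$, $2\le p<\infty$, imply
\begin{equation}
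\int_{\R^2}r^{-2\kappa}|F|^2\,dy\lesssim\int_{\R^2}\left(|F|^2+|\nabla_yF|^2\right)dy .
\label{eq:hardyy}
\end{equation}

\paragraph{Multipliers of order zero}
Let $\mathcal T$ be a Fourier multiplier whose symbol $m$ is homogeneous of degree zero and smooth on the sphere. If $\psi-1\in C_c^\infty(\R^3)$, then
\begin{equation}
\|[\psi,\mathcal T]F\|_{H^{1/2}}\lesssim\|F\|_{H^{-1/2}} .
\label{eq:commutator}
\end{equation}
In Fourier variables, the commutator has the kernel $\widehat{(\psi-1)}(\xi-\xi')\,(m(\xi')-m(\xi))$. With $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$ we have
\[
|m(\xi)-m(\xi')|\lesssim\langle\xi-\xi'\rangle\langle\xi\rangle^{-1/2}\langle\xi'\rangle^{-1/2},
\]
so \eqref{eq:commutator} follows from Young's inequality for convolutions.

A weight $\omega>0$ belongs to $A_2$ if the product of the means of $\omega$ and $1/\omega$ over a cube is bounded, uniformly over all cubes. The least such bound is its $A_2$ constant. By the theorem of Coifman and Fefferman \cite{CF},
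\begin{equation}
\int\omega|\mathcal TF|^2\le K\int\omega|F|^2,
\label{eq:CF}
\end{equation}
where $K$ depends only on $\mathcal T$ and on an upper bound for the $A_2$ constant.

\end{document}
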